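# Elliptic regularization of perturbed doubly nonlinear flows without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Melchionna proved that the elliptic-in-time regularization of $\partial\psi(u')+\partial\varphi(u)-\partial\chi(u)\ni f(u)$ is solvable and converges to the original equation. They assumed that $\psi$ is differentiable, that $\varphi$ dominates $\chi$, and that all four terms satisfy polynomial growth conditions. We remove differentiability, domination and all upper growth conditions. The result holds up to the first blow-up time of the limit problem. The regularized solutions are Lipschitz, and their energies converge uniformly in time. We also treat dissipation given by a state-dependent maximal monotone operator with no potential.

## 1. Introduction

Let $V$ be a real separable reflexive Banach space. We write $|\cdot|$ for the norms of $V$ and $V^*$. Given convex functionals $\varphi,\chi$, we study

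$$A(t,u)u'+\partial\varphi(u)-\partial\chi(u)\ni f(t,u),\qquad u(0)=u_0,\tag{P}$$

and its elliptic regularization on $[0,T]$,

$$-\varepsilon\xi'+\xi+\partial\varphi(u)-\partial\chi(u)\ni f(t,u),\quad \xi\in A(t,u)u',\quad u(0)=u_0,\quad \xi(T)=0.\tag{P$_\varepsilon$}$$

### 1.1. Previously known results

To our knowledge, the best result for perturbed doubly nonlinear flows is still that of Akagi and Melchionna [AM, Theorem 5 of the arXiv version], which builds on [AS1]. See [St] for a survey.

In [AM], $V$ and $V^*$ are uniformly convex, $A=d\psi$ with $\psi$ convex and Gâteaux differentiable, and $f\in C(V;V^*)$. The functionals $\psi,\varphi,\chi$ are nonnegative and lower semicontinuous. The domain of $\varphi$ is a reflexive space $X$, densely and compactly embedded in $V$, on which $\partial\chi$ is nonempty. Finally, for some $p,m\in(1,\infty)$, $\kappa\in[0,1)$ and nondecreasing $\ell$,

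$$\begin{aligned}
&|v|^p\le C(1+\psi(v)), && |d\psi(v)|^{p'}+|f(v)|^{p'}\le C(1+|v|^p),\\
&|u|_X^m\le \ell(|u|)(1+\varphi(u)), && |\partial_X\varphi(u)|_{X^*}^{m'}\le \ell(|u|)(1+|u|_X^m),\\
&\chi(u)\le\kappa\varphi(u)+C(1+|u|^p), && |\partial\chi(u)|^{p'}\le\ell(|u|)(1+\varphi(u)).
\end{aligned}\tag{AM}$$

Their theorem states that (P$_\varepsilon$) is solvable in $X^*$ for small $\varepsilon$. Moreover, a sequence of solutions converges to a solution of (P), strongly in $C([0,T];V)$ and weakly in $W^{1,p}(0,T;V)\cap L^m(0,T;X)$.

More is known in special cases.

- For quadratic dissipation in a Hilbert space, no upper bound on $\varphi$ is needed [MS, AS2, Me]. Global restrictions on $\chi$ and $f$ remain.
- For $f=0$ and dissipation depending only on $|u'|$, the metric theory [RSSS, GQ] allows general nonconvex energies with a global lower bound.
- A state-dependent dissipation potential is treated in [ASV] for semilinear gradient flows.

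For (P) itself, existence is known for maximal monotone $A$ of polynomial growth and convex energies [CV, Co]. The results of [Ak, ASc, BEM, MRS, PRS] variously allow perturbations, nonconvex energies or general growth, but require a dissipation potential. It is noted in [RRS] that existence was not known for general maximal monotone $A$ and nonconvex energies.

### 1.2. Hypotheses and definitions

Let $\varphi:V\to[0,\infty]$ be convex and lower semicontinuous (lsc), let $D=\{\varphi<\infty\}$, and let $u_0\in D$. Put

$$N(u)=|u|+\varphi(u),\qquad K_R=\{N\le R\},\qquad d(u,z)=|u-z|+|\varphi(u)-\varphi(z)|.$$

The metric space $(D,d)$ is separable. We assume, for every $R>0$:

- **(H1)** $K_R$ is compact in $V$.
- **(H2)** $\chi:V\to(-\infty,\infty]$ is convex and lsc, $\partial\chi\ne\emptyset$ on $D$, and $\partial\chi(K_R)$ is bounded.
- **(H3)** $f:[0,\infty)\times D\to V^*$ is measurable in $t$, $d$-continuous in $u$, and bounded on $[0,R]\times K_R$.

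For $t\ge0$ and $u\in V$, let $A(t,u):V\rightrightarrows V^*$ be maximal monotone with domain $V$. We assume:

- **(D1)** $A(t,u)v$ is bounded for $(t,u,v)$ in bounded sets.
- **(D2)** For all $R,M$ there is $C$ such that $\langle\xi,v\rangle\ge M|v|-C$ whenever $\xi\in A(t,u)v$ and $t,|u|\le R$.
- **(D3)** If $(t_n,u_n)\to(t,u)$, each point of the graph of $A(t,u)$ is a strong limit of points of the graphs of $A(t_n,u_n)$.

These hold in particular under:

- **(Ψ)** $A=\partial\psi$, where $\psi:V\to[0,\infty)$ is convex, bounded on bounded sets, and $|v|\log(1+|v|)\le C(1+\psi(v))$.

We consider triples $(u,\xi,g)$ and always write $w=f(\cdot,u)+g$. A triple is *admissible* on $[0,S]$ if

$$u\in W^{1,1}(0,S;V),\quad u(0)=u_0,\quad \xi\in L^1(0,S;V^*),\quad g,w\in L^\infty(0,S;V^*),$$

the functions $\varphi(u)$ and $\langle\xi,u'\rangle$ are integrable, and $\xi\in A(t,u)u'$, $g\in\partial\chi(u)$ a.e.

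A *solution of* (P) on $[0,S]$ is an admissible triple such that $w-\xi\in\partial\varphi(u)$ a.e. and

$$\varphi(u(t))+\int_s^t\langle\xi,u'\rangle\le\varphi(u(s))+\int_s^t\langle w,u'\rangle\tag{1}$$

for $s=0$ and for a.e. $s$, and for all $t\in[s,S]$.

The *first blow-up time* $T^*$ is the supremum of those $T$ for which $N(u(t))$ has a common bound over all solutions on intervals $[0,S]\subset[0,T]$.

A *test pair* consists of Lipschitz functions $\zeta:[0,T]\to[0,\infty)$ and $z:[0,T]\to V$ with $\sup_t\varphi(z(t))<\infty$ and $\zeta(0)(z(0)-u_0)=0$. A *variational solution of* (P$_\varepsilon$) is an admissible triple on $[0,T]$ such that, for all test pairs,

$$\mathcal V(\zeta,z):=\int_0^T\Big[\varepsilon\zeta\langle\xi,z'-u'\rangle+(\varepsilon\zeta'+\zeta)\langle\xi,z-u\rangle+\zeta\big(\varphi(z)-\varphi(u)-\langle w,z-u\rangle\big)\Big]\ge0.\tag{2}$$

This is the inclusion $w-\xi+\varepsilon\xi'\in\partial\varphi(u)$ integrated by parts, with $\xi(T)=0$. Throughout, $\rho(t)=e^{-t/\varepsilon}$.

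### 1.3. New results

**Theorem 1.** *Assume (H1)–(H3) and (Ψ). Then $T^*>0$. For every $T<T^*$ there are $\varepsilon_0>0$ and variational solutions $(u_\varepsilon,\xi_\varepsilon,g_\varepsilon)$ of (P$_\varepsilon$), $0<\varepsilon<\varepsilon_0$, with the following properties.*

*(a) Each $u_\varepsilon$ is Lipschitz, each $\xi_\varepsilon$ is essentially bounded, and $\sup_{\varepsilon,t}N(u_\varepsilon(t))<\infty$. Among curves in $W^{1,1}(0,T;V)$ starting at $u_0$, the curve $u_\varepsilon$ minimizes*

$$I_\varepsilon(v)=\int_0^T\rho\,\big[\varepsilon\psi(v')+\varphi(v)-\langle w_\varepsilon,v\rangle\big].$$

*(b) Every sequence $\varepsilon\to0$ has a subsequence along which, uniformly in $t\in[0,T]$,*

$$u_\varepsilon(t)\to u(t),\qquad \varphi(u_\varepsilon(t))\to\varphi(u(t)),\qquad \int_0^t\psi(u_\varepsilon')\to\int_0^t\psi(u').$$

*The limit solves (P), with equality in (1) for all $s\le t$.*

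**Theorem 2.** *Assume (H1)–(H3) and (D1)–(D3). Then $T^*>0$, and the following holds for every $T<T^*$.*

*(a) Problem (P) has a solution on $[0,T]$.*

*(b) Suppose also that $\chi=0$ and that $f$ is bounded on $[0,T]\times\{u\in D:|u|\le R\}$ for every $R$. Then for all small $\varepsilon$ there are variational solutions $u_\varepsilon$ of (P$_\varepsilon$) such that every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u$ uniformly and $\varphi(u_\varepsilon)\to\varphi(u)$ in $L^1(0,T)$, where $u$ solves (P).*

If solutions of (P) are unique, $T^*$ is the maximal existence time, so no such result can hold for $T>T^*$.

**Corollary 3.** *Under the hypotheses of [AM], Theorem 1 applies with $T^*=\infty$. Its solutions satisfy (P$_\varepsilon$) in $X^*$ for a.e. $t$, with $\xi_\varepsilon\in W^{1,\infty}(0,T;X^*)$. They are bounded in $W^{1,p}(0,T;V)\cap L^\infty(0,T;X)$. In particular, Theorem 1 contains the theorem of [AM].*

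Compared with [AM], Theorem 1 admits constraints, dry friction, nonpolynomial growth, superlinear perturbations and energies unbounded below. The Lipschitz regularity and the uniform convergence of energies strengthen its conclusion even under (AM). Hypothesis (H3) also admits first-order terms $F(u,\nabla u)$ in second-order equations. These generally violate the continuity on energy sublevels assumed in [BEM].

To our knowledge, Theorem 2(b) is the first convergence theorem for (P$_\varepsilon$) with general nonpotential dissipation. Theorem 2(a) answers the existence question of [RRS] for energies $\varphi-\chi$ and operators of the above class. We do not cover the more general nonconvex energies of [BEM, GQ, MRS, RSSS], perturbations controlled only by $\partial\varphi$ as in [Ak], or forces that are not locally bounded in time.

There are two main ideas. First, testing (2) with the exponential average of $u$ *at the same scale $\varepsilon$* gives an energy inequality that needs no potential for $A$. Second, when $A=\partial\psi$, the function $\varphi(u(t))+\int_0^t\psi(u')$ satisfies an approximate maximum principle. This lets us impose the constraint $u\in K_R$ and then prove that it is inactive.

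We also use known devices. Exponential averages and variations with the factor $e^{t/\varepsilon}$ appear in [BDM]. The time change in Lemma 8 follows [AAB]. Convexity of the energy along minimizers was observed in [RSSS] for unperturbed convex flows. Minty's trick and De Giorgi's level-set iteration and energy-dissipation principle are classical.

## 2. Preliminaries

In Sections 2–5 we fix $T$ and assume (H1)–(H3), (D1)–(D3), and:

- **(B)** $f$ is bounded on $[0,T]\times D$, $\partial\chi(D)$ is bounded, and for $t\le T$ the bounds in (D1), (D2) are uniform in $u\in V$.

Let $L\ge1$ exceed the sum of the bounds for $f$ and $\partial\chi$. Assumption (B) is removed in Section 6.

**Coercivity.** For every $M\ge0$ there is $C_M$ with

$$M(|v|+|\xi|)\le\langle\xi,v\rangle+C_M\qquad\text{whenever }\xi\in A(t,u)v.\tag{3}$$

Indeed, monotonicity against all points of norm at most $2M$, together with (D1), gives $2M|\xi|\le\langle\xi,v\rangle+C(|v|+2M)$. Now apply (D2).

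**Exponential averages.** For integrable $b$ and an initial value $b_0$, put

$$[b]_h(t)=e^{-t/h}b_0+\frac1h\int_0^te^{-(t-s)/h}b(s)\,ds,\qquad\text{so that}\quad h[b]_h'+[b]_h=b.$$

Then $\|[b]_h\|_{L^1}\le\|b\|_{L^1}+h|b_0|$, and $[b]_h\to b$ in $L^1$ as $h\to0$.

For $u\in W^{1,1}$ starting at $u_0$, we average $u,u',\varphi(u),\psi(u')$ with initial values $u_0,0,\varphi(u_0),\psi(0)$, respectively. Then $[u]_h$ is Lipschitz, $[u]_h'=[u']_h$, and Jensen's inequality gives

$$\varphi([u]_h)\le[\varphi(u)]_h,\qquad\psi([u]_h')\le[\psi(u')]_h.\tag{4}$$

If $u'$ ranges over a bounded equi-integrable family, so does $[u]_h'$, uniformly in $h$. In that case $[u]_h-u\to0$ uniformly in $t$ and over the family.

**Selections.** We use the following standard consequence of the Kuratowski–Ryll-Nardzewski theorem and Mazur's lemma.

**(S)** *Let $G$ map a separable metric space to nonempty convex subsets of a ball of $V^*$, with sequentially closed graph for the weak topology of $V^*$. If $x(\cdot)$ is measurable, then $G(x(\cdot))$ has a measurable selection. If $x_k\to x$ a.e., $g_k\in G(x_k)$ a.e., and $g_k\rightharpoonup g$ in $L^1$, then $g\in G(x)$ a.e.*

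This applies to $\partial\chi$ on $D$. It also applies to $(t,u,v)\mapsto A(t,u)v$ for bounded $v$, whose graph is closed by (D3) and maximality.

**Chain rule.**

**(C)** *Let $\Phi$ be convex, $u\in W^{1,1}(0,T;V)$, and $\eta\in\partial\Phi(u)$ a.e. If $\Phi(u)=F$ a.e., where $F$ has locally bounded variation in $(0,T)$, then $F'=\langle\eta,u'\rangle$ a.e.*

Indeed, for a.e. $t$ we have $F(s)-F(t)\ge\langle\eta(t),u(s)-u(t)\rangle$ for a.e. $s$. Divide by $s-t$ and let $s\to t$ from each side.

By weak closedness, $\partial\chi$ has an element of norm at most $L$ at each point of $\overline D$. So $\chi$ is $L$-Lipschitz on $\overline D$. For $u\in W^{1,1}$ with values in $\overline D$ and $g\in\partial\chi(u)$ a.e., (C) therefore gives

$$\int_0^t\langle g,u'\rangle=\chi(u(t))-\chi(u(0)).\tag{5}$$

**Compactness.** Write $\mu^a$ for the density of the absolutely continuous part of a finite signed measure $\mu$. The tent functions

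$$\zeta_r(t)=r^{-2}(r-|t-t_0|)_+$$

satisfy $\int\zeta_r\,d\mu\to\mu^a(t_0)$ as $r\to0$, for a.e. $t_0$.

**Lemma 4.** *Let $u_k\in W^{1,1}(0,T;V)$ with $u_k(0)=u_0$, and let $\xi_k\in A(t,u_k)u_k'$ be measurable. Suppose that*

$$\sup_k\int_0^T\big(\langle\xi_k,u_k'\rangle+\varphi(u_k)\big)<\infty.\tag{6}$$

*Then $(u_k')$ and $(\xi_k)$ are bounded in $L^1$ and equi-integrable. Along a subsequence, $u_k\to u$ uniformly, $u_k'\rightharpoonup u'$ and $\xi_k\rightharpoonup\xi$ in $L^1$, and $\langle\xi_k,u_k'\rangle\,dt\overset{*}{\rightharpoonup}\mu$ in $C([0,T])^*$. Moreover $\varphi(u)\in L^1$, and the following holds.*

*(a) We have $\mu\ge\mu^a\,dt$ and $\mu^a\ge\langle\xi,u'\rangle$ a.e. At a.e. point where $\mu^a=\langle\xi,u'\rangle$, we have $\xi\in A(t,u)u'$.*

*(b) There is $q\in L^\infty$, $q\ge0$, such that $\liminf\int\zeta\varphi(u_k)\ge\int\zeta(\varphi(u)+q)$ for all continuous $\zeta\ge0$. If $q=0$, then $\varphi(u_k)\to\varphi(u)$ and $f(\cdot,u_k)\to f(\cdot,u)$ in measure.*

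*Proof.* Boundedness and equi-integrability follow from (3). Weak compactness in $L^1$ then follows from Dunford's theorem, since $V$ is reflexive. The products $\langle\xi_k,u_k'\rangle$ are bounded below by a constant. Hence they are bounded in $L^1$, and the singular part of $\mu$ is nonnegative.

The $u_k$ are bounded and equicontinuous. Each interval of length $\delta$ contains a time at which $u_k\in K_{C/\delta}$. By (H1), the set of all values $u_k(t)$ is thus totally bounded, and the Arzelà–Ascoli theorem applies. Fatou's lemma gives $\varphi(u)\in L^1$.

(a) We may assume $|\xi_k|+|u_k'|\rightharpoonup b$ in $L^1$. Let $t_0\in(0,T)$ be a Lebesgue point of $\xi,u',b$ at which $\int\zeta_r\,d\mu\to\mu^a(t_0)$. Take $\eta\in A(t_0,u(t_0))v$ and $\gamma\in(0,1)$. By (D3), for $t$ near $t_0$ and large $k$, the graph of $A(t,u_k(t))$ contains a point within $\gamma$ of $(v,\eta)$. Monotonicity gives, for these $t$ and $k$,

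$$\langle\xi_k-\eta,u_k'-v\rangle\ge-\gamma\big(|\xi_k|+|u_k'|+|\eta|+|v|+1\big).$$

Integrate against $\zeta_r$ and let $k\to\infty$, then $r\to0$, then $\gamma\to0$. At $t_0$ we obtain

$$\mu^a-\langle\xi,u'\rangle+\langle\xi-\eta,u'-v\rangle\ge0.$$

If $\mu^a\le\langle\xi,u'\rangle$ at $t_0$, maximality gives $\xi\in A(t_0,u)u'$ there. The choice $(v,\eta)=(u'(t_0),\xi(t_0))$ then gives $\mu^a=\langle\xi,u'\rangle$. This proves (a).

(b) By lower semicontinuity and dominated convergence, $(\varphi(u)-\varphi(u_k))_+\to0$ in $L^1$. Pass to a subsequence along which $q_k=\min\{1,(\varphi(u_k)-\varphi(u))_+\}$ has a weak* limit $q$. The stated inequality follows. If $q=0$, then $q_k\to0$ in $L^1$. Hence $d(u_k,u)\to0$ in measure, and (H3) applies. ∎

## 3. Solvability of the regularized problem

We also need *lagged* variational solutions, for which the condition $g\in\partial\chi(u)$ is replaced by $g\in\partial\chi([u]_\varepsilon)$. The two notions coincide when $\chi=0$. To treat both at once, write $Yu$ for $u$ or $[u]_\varepsilon$, respectively.

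**Proposition 5.** *Under (B), for every $\varepsilon>0$ there exist a variational solution and a lagged variational solution.*

*Proof.* **Step 1: a constrained problem.** For $n>N(u_0)$, let $\mathcal K_n$ be the convex set of $n$-Lipschitz curves $v:[0,T]\to K_n$ with $v(0)=u_0$. We claim that there are $u\in\mathcal K_n$ and selections $\xi\in A(t,u)u'$, $g\in\partial\chi(Yu)$ with

$$B(v):=\int_0^T\rho\,\big[\varepsilon\langle\xi,v'-u'\rangle+\varphi(v)-\varphi(u)-\langle w,v-u\rangle\big]\ge0\quad\text{for all }v\in\mathcal K_n.\tag{7}$$

Choose $(v_j)$ dense in $\mathcal K_n$ for the separable metric $\|v'-\tilde v'\|_{L^1}+\|\varphi(v)-\varphi(\tilde v)\|_{L^1}$. For $\lambda$ in the standard simplex $\Delta\subset\mathbb R^k$, put $u_\lambda=\sum_{j\le k}\lambda_jv_j$.

A finite lsc convex function on a simplex is continuous [Ro, Theorem 10.2]. So $\lambda\mapsto u_\lambda(t)$ is $d$-continuous for each $t$. By dominated convergence, the convex function $\Phi(\lambda)=\int\rho\,\varphi(u_\lambda)$ and the map $\lambda\mapsto f(\cdot,u_\lambda)\in L^1$ are continuous.

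Let $G(\lambda)\subset\mathbb R^k$ consist of the vectors with components

$$\int_0^T\rho\,\big[\varepsilon\langle\xi,v_j'\rangle-\langle f(t,u_\lambda)+g,v_j\rangle\big],\qquad j\le k,$$

where $\xi\in A(t,u_\lambda)u_\lambda'$ and $g\in\partial\chi(Yu_\lambda)$ are measurable selections. The values of $G$ are convex and lie in a fixed closed ball. By (S), they are nonempty and $G$ has closed graph. Kakutani's theorem gives a fixed point of

$$(\lambda,y)\mapsto\operatorname*{argmin}_{\nu\in\Delta}\big(y\cdot\nu+\Phi(\nu)\big)\times G(\lambda).$$

This yields a triple $(u_k,\xi_k,g_k)$ satisfying (7) for $v=v_1,\dots,v_k$.

Let $k\to\infty$, using Lemma 4, and let $w,g$ be weak* limits of $w_k,g_k$. Then $u\in\mathcal K_n$, $\xi\in L^\infty$, and $g\in\partial\chi(Yu)$ by (S). We obtain

$$\varepsilon\int\rho\,d\mu+\int\rho\,(\varphi(u)+q)\le\int\rho\,\big[\varepsilon\langle\xi,v'\rangle+\varphi(v)-\langle w,v-u\rangle\big]$$

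for $v=v_j$, and by density for all $v\in\mathcal K_n$. Taking $v=u$ and using Lemma 4(a) gives $\mu=\langle\xi,u'\rangle\,dt$ and $q=0$. Hence $\xi\in A(t,u)u'$ and $w=f(\cdot,u)+g$, and the claim follows.

**Step 2: localization in time.** Denote the objects of Step 1 by $u_n,\xi_n,g_n,B_n$, and the corresponding expression (2) by $\mathcal V_n$. For the constant curve $u_0$,

$$0\le B_n(u_0)\le\varepsilon\varphi(u_0)+\int_0^T\rho\,\big[\varepsilon L|u_n'|-\varepsilon\langle\xi_n,u_n'\rangle-\varphi(u_n)\big].$$

With (3), this gives (6) and $B_n(u_0)\le C$. The constants depend on $\varepsilon$ but not on $n$.

Fix a test pair $(\zeta,z)$. Put $\theta=\zeta/\rho$ and $c=\|\theta'\|_\infty\sup_n\|z-u_n\|_\infty$. Take $n$ so large that $z$ is $n$-Lipschitz with values in $K_n$, and take $\delta>0$ with $\delta\theta\le1$.

The curve $v=u_n+\delta\theta(z-u_n)$ starts at $u_0$, has values in $K_n$, and satisfies $|v'|\le n+\delta c$. Thus $(nv+\delta c\,u_0)/(n+\delta c)\in\mathcal K_n$. Convexity of $B_n$ gives

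$$0\le nB_n(v)+\delta c\,B_n(u_0).$$

Since $\varepsilon\rho\theta'=\varepsilon\zeta'+\zeta$, convexity of $\varphi$ gives $B_n(v)\le\delta\mathcal V_n(\zeta,z)$. Therefore $\mathcal V_n(\zeta,z)\ge-cC/n$.

Let $n\to\infty$, again using Lemma 4 and weak* limits $w$ and $g\in\partial\chi(Yu)$. For all test pairs,

$$\varepsilon\int\zeta\,d\mu+\int\zeta(\varphi(u)+q)\le\int\Big[\varepsilon\zeta\langle\xi,z'\rangle+(\varepsilon\zeta'+\zeta)\langle\xi,z-u\rangle+\zeta\big(\varphi(z)-\langle w,z-u\rangle\big)\Big].\tag{8}$$

**Step 3: identification.** We cannot take $z=u$, since $u$ need not be Lipschitz. Instead, let $t_0\in(0,T)$ be a differentiability point of $u$ and a Lebesgue point of $\xi,\varphi(u),q$, at which $\int\zeta_r\,d\mu\to\mu^a(t_0)$. By the Lebesgue point property, there is a sequence $r\to0$ along which both $\varphi(u(t_0\pm r))$ tend to $\varphi(u(t_0))$.

Let $z_r$ be the affine interpolant of $u$ on $[t_0-r,t_0+r]$, extended by constants. Uniformly on that interval,

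$$|z_r-u|=o(r),\qquad z_r'=u'(t_0)+o(1),\qquad\varphi(z_r)\le\varphi(u(t_0))+o(1).$$

Also $\int|\zeta_r'||\xi|=O(1/r)$. Testing (8) with $(\zeta_r,z_r)$ therefore gives, in the limit,

$$\varepsilon\mu^a+q\le\varepsilon\langle\xi,u'\rangle\quad\text{at }t_0.$$

By Lemma 4, $q=0$, $\langle\xi,u'\rangle=\mu^a\in L^1$, $\xi\in A(t,u)u'$, and $w=f(\cdot,u)+g$. Since $\mu\ge\mu^a\,dt$, (8) implies (2). ∎

## 4. The limit $\varepsilon\to0$

**Lemma 6.** *Let $\varepsilon\to0$ along a sequence. Let $(u_\varepsilon,\xi_\varepsilon,g_\varepsilon)$ be variational solutions, or lagged ones, satisfying (6). Along a subsequence the conclusions of Lemma 4 hold, $\varphi(u_\varepsilon)\to\varphi(u)$ in $L^1$, and $g_\varepsilon\overset{*}{\rightharpoonup}g\in\partial\chi(u)$. With $w=f(\cdot,u)+g$, we have $w-\xi\in\partial\varphi(u)$ a.e., and*

$$\int_0^t\langle w_\varepsilon,(Yu_\varepsilon)'\rangle\to\int_0^t\langle w,u'\rangle\quad\text{uniformly in }t.\tag{9}$$

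*Proof.* Let $w,g$ be weak* limits of $w_\varepsilon,g_\varepsilon$. For a fixed test pair, the terms of (2) containing the factor $\varepsilon$ tend to zero. Hence

$$\limsup\int\zeta\varphi(u_\varepsilon)\le\int\zeta\big(\varphi(z)+\langle\xi-w,z-u\rangle\big).$$

Take $\zeta=1$ and $z=[u]_h$, and let $h\to0$. By (4), $\limsup\int\varphi(u_\varepsilon)\le\int\varphi(u)$. So $q=0$, $\varphi(u_\varepsilon)\to\varphi(u)$ in $L^1$, and $f(\cdot,u_\varepsilon)\to f(\cdot,u)$ in measure. In particular $w=f(\cdot,u)+g$. Taking constant $z$ in a countable $d$-dense subset of $D$, and arbitrary $\zeta$ with $\zeta(0)=0$, gives $w-\xi\in\partial\varphi(u)$ a.e.

For either choice of $Y$, we have $Yu_\varepsilon\to u$ uniformly, so $g\in\partial\chi(u)$ by (S). The derivatives $(Yu_\varepsilon)'$ are equi-integrable and converge weakly to $u'$. The part of (9) containing $f$ converges for each $t$, because $f(\cdot,u_\varepsilon)$ is bounded and converges in measure. The part containing $g_\varepsilon$ converges by (5). Equicontinuity makes the convergence uniform. ∎

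**Proposition 7.** *Under (B), any sequence of lagged variational solutions with $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u$ uniformly and $\varphi(u_\varepsilon)\to\varphi(u)$ in $L^1$, where $u$ solves (P) on $[0,T]$.*

*Proof.* Put $y_\varepsilon=[u_\varepsilon]_\varepsilon$ and $E_\varepsilon=[\varphi(u_\varepsilon)]_\varepsilon$. Then

$$\varepsilon y_\varepsilon'+y_\varepsilon-u_\varepsilon=0,\qquad\varphi(y_\varepsilon)-\varphi(u_\varepsilon)\le E_\varepsilon-\varphi(u_\varepsilon)=-\varepsilon E_\varepsilon'.$$

Test (2) with $z=y_\varepsilon$. The terms $\varepsilon\zeta\langle\xi_\varepsilon,y_\varepsilon'\rangle$ and $\zeta\langle\xi_\varepsilon,y_\varepsilon-u_\varepsilon\rangle$ cancel exactly. After dividing by $\varepsilon$ we get, for all Lipschitz $\zeta\ge0$,

$$\int_0^T\zeta\big(\langle\xi_\varepsilon,u_\varepsilon'\rangle+E_\varepsilon'\big)\le\int_0^T\zeta\langle w_\varepsilon,y_\varepsilon'\rangle+\int_0^T\zeta'\langle\xi_\varepsilon,y_\varepsilon-u_\varepsilon\rangle.\tag{10}$$

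For $\zeta=1$ this gives

$$\int_0^T\langle\xi_\varepsilon,u_\varepsilon'\rangle+E_\varepsilon(T)\le\varphi(u_0)+L\|u_\varepsilon'\|_{L^1}.$$

By (3), $E_\varepsilon(T)$ is bounded, and $u_\varepsilon'$, $\xi_\varepsilon$, $\langle\xi_\varepsilon,u_\varepsilon'\rangle$ are bounded in $L^1$. The choice $\zeta=T-t$ then bounds $\int E_\varepsilon$. Since $\varphi(u_\varepsilon)=E_\varepsilon+\varepsilon E_\varepsilon'$, condition (6) holds.

Apply Lemma 6. Then $E_\varepsilon\to\varphi(u)$ in $L^1$ and $y_\varepsilon-u_\varepsilon\to0$ uniformly. Set

$$H(t)=\varphi(u(t))+\int_0^t\big(\mu^a-\langle w,u'\rangle\big).$$

For $\zeta(T)=0$, integrate by parts in (10) and pass to the limit, using (9) and $\mu\ge\mu^a\,dt$. The result is

$$-\int_0^T\zeta'H\le\zeta(0)\varphi(u_0).$$

So $H$ agrees a.e. with a nonincreasing function $\tilde H\le\varphi(u_0)=H(0)$. By (C) with $\eta=w-\xi$,

$$0\ge\tilde H'=\mu^a-\langle\xi,u'\rangle\quad\text{a.e.}$$

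Lemma 4(a) now gives $\langle\xi,u'\rangle=\mu^a\in L^1$ and $\xi\in A(t,u)u'$. Finally, $H$ is lsc. Hence $H(t)\le H(s)$ for all $t\ge s$ whenever $s=0$ or $H(s)=\tilde H(s)$. This is (1). ∎

## 5. Uniform convergence of the energy

In this section we assume (B), (Ψ), and that $\varphi\le R$ on $D$. By lower semicontinuity, a variational solution then satisfies $\varphi(u(t))\le R$ for every $t$. The convex conjugate $\psi^*$ satisfies $\psi^*\ge-\psi(0)$, and $\psi(v)+\psi^*(\xi)=\langle\xi,v\rangle$ exactly when $\xi\in\partial\psi(v)$.

**Lemma 8.** *Let $(u,\xi,g)$ be a variational solution. Then $u$ minimizes $I_\varepsilon$, formed with its own $w$. It is Lipschitz, and $\xi\in L^\infty$. For all Lipschitz $\zeta\ge0$,*

$$\zeta(T)\varphi(u(T))+\int_0^T\zeta'\big(\varepsilon\psi^*(\xi)-\varphi(u)\big)\le\zeta(0)\big(\varphi(u_0)+\varepsilon\psi(0)\big)+\int_0^T\zeta\langle w-\xi,u'\rangle.\tag{11}$$

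*Proof.* Take $\zeta=\rho$ in (2) and use $\xi\in\partial\psi(u')$. This gives $I_\varepsilon(u)\le I_\varepsilon(z)$ for Lipschitz $z$ of bounded energy starting at $u_0$. If $v\in W^{1,1}$ starts at $u_0$ and $I_\varepsilon(v)<\infty$, take $z=[v]_h$ and let $h\to0$, using (4). This proves minimality, without using the bound $\varphi\le R$.

Let $Z=\{|u'|>M\}$ and $\sigma(s)=s+|Z\cap[0,s]|$. The curve $v=u\circ\sigma^{-1}$, restricted to $[0,T]$, follows $u$ with the speed halved on $Z$. Since $0\le t-\sigma^{-1}(t)\le|Z|$, we have $\|v-u\|_{L^1}\le|Z|\,\|u'\|_{L^1}$. Change variables, and use $\psi,\varphi\ge0$ and $\rho\circ\sigma\le\rho$. This gives

$$0\le I_\varepsilon(v)-I_\varepsilon(u)\le-\varepsilon\int_Z\rho\,\big(\psi(u')-2\psi(u'/2)\big)+\big(R+L\|u'\|_{L^1}\big)|Z|.$$

For $x\in V$ and $\eta\in\partial\psi(x/2)$,

$$\psi(x)-2\psi(x/2)\ge\psi^*(\eta)\ge|\eta|-\sup_{|y|\le1}\psi(y).$$

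Superlinearity of $\psi$ gives $|\eta|\to\infty$ as $|x|\to\infty$. So $|Z|=0$ for large $M$. Thus $u$ is Lipschitz, and $\xi\in L^\infty$ by (D1).

Now test (2) with $z(t)=u((t-h)_+)$. Put $\Lambda=\varepsilon\psi(u')+\varphi(u)$ for $t>0$, and $\Lambda=\Lambda_0:=\varepsilon\psi(0)+\varphi(u_0)$ for $t<0$. Then

$$\varepsilon\langle\xi,z'-u'\rangle+\varphi(z)-\varphi(u)\le\Lambda(t-h)-\Lambda(t).$$

By a change of variables, $\psi\ge0$, and lower semicontinuity of $\varphi$,

$$\limsup_{h\to0}\frac1h\int_0^T\zeta(t)\big(\Lambda(t-h)-\Lambda(t)\big)\,dt\le\zeta(0)\Lambda_0+\int_0^T\zeta'\Lambda-\zeta(T)\varphi(u(T)).$$

Also $(z-u)/h\to-u'$ boundedly a.e. Divide (2) by $h$, let $h\to0$, and use $\langle\xi,u'\rangle-\psi(u')=\psi^*(\xi)$. This gives (11). ∎

**Lemma 9 (maximum principle).** *There is $C$, depending only on $L$ and $\psi$, with the following property. If $u$ is a variational solution and $[a,b]\subset[0,T]$ has length at most $2\varepsilon$, then*

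$$\sup_{[a,b]}\varphi(u)\le\max\{\varphi(u(a)),\varphi(u(b))\}+C\int_a^b\big(1+\psi(u')\big).$$

*Proof.* Put $P(t)=\int_0^t\psi(u')$ and $\Theta=\varphi(u)+P$. The function $\Theta$ is lsc.

Let $J=(\alpha,\beta)\subset(a,b)$, and let a bar denote affine interpolation between the values at $\alpha$ and $\beta$. Convexity gives $\psi(\bar u')\le\bar P'$ and $\varphi(\bar u)\le\overline{\varphi\circ u}$. Compare $u$ with the curve equal to $\bar u$ on $J$ and to $u$ elsewhere. Minimality yields

$$\int_J\rho\,\big[\varepsilon(P-\bar P)'+\varphi(u)-\overline{\varphi\circ u}\,\big]\le L\int_J\rho\,|u-\bar u|.$$

Integrate the first term by parts, and use $|u-\bar u|\le\int_J|u'|$. We obtain

$$\int_J\rho\,(\Theta-\bar\Theta)\le L\int_J\rho\,\int_J|u'|.\tag{12}$$

Fix $t_0\in(a,b)$ and let $M_0=\max\{\Theta(a),\Theta(b)\}$. Given $M_k$, let $J_k$ be the component of the open set $\{t\in(a,b):\Theta(t)>M_k\}$ containing $t_0$. Put $J_k=\emptyset$ if $\Theta(t_0)\le M_k$. Define

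$$M_{k+1}=M_k+2e^2L\int_{J_k}(1+|u'|).$$

The intervals $J_k$ are nested. If $J_k\neq\emptyset$, then $\Theta\le M_k$ at its endpoints and $\Theta>M_k$ inside. Since $\rho$ varies by a factor of at most $e^2$ on $[a,b]$, (12) gives

$$\int_{J_k}(\Theta-M_k)\le e^2L\,|J_k|\int_{J_k}|u'|\le\tfrac12|J_k|\,(M_{k+1}-M_k).$$

By Chebyshev's inequality, $|J_{k+1}|\le|J_k|/2$. If $\Theta(t_0)>\sup_kM_k$, lower semicontinuity would put a fixed neighbourhood of $t_0$ in every $J_k$, which is impossible. Hence

$$\Theta(t_0)\le M_0+2e^2L\int_a^b\nu\,(1+|u'|),\qquad\nu=\sum_{k\ge0}\mathbf 1_{J_k}.$$

For $s\ge1$ we have $\nu s\le2s\log s+\nu e^{\nu/2}$, as one sees by distinguishing whether $\nu\le2\log s$. Moreover, since $e^{1/2}<2$,

$$\int_a^b\nu e^{\nu/2}\le(b-a)\sum_{j\ge1}j\,e^{j/2}\,2^{1-j}\le C(b-a).$$

Taking $s=1+|u'|$ and using (Ψ), we get $\Theta(t_0)\le M_0+C\int_a^b(1+\psi(u'))$. Subtracting $P(t_0)$ proves the lemma. ∎

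**Proposition 10.** *Under the assumptions of this section, any sequence of variational solutions with $\varepsilon\to0$ has a subsequence satisfying the conclusions of Theorem 1(b).*

*Proof.* **Step 1: the limit equation.** Inequality (11) with $\zeta=1$ reads

$$\varphi(u_\varepsilon(T))+\int_0^T\big(\psi(u_\varepsilon')+\psi^*(\xi_\varepsilon)\big)\le\varphi(u_0)+\varepsilon\psi(0)+\int_0^T\langle w_\varepsilon,u_\varepsilon'\rangle.\tag{13}$$

With (3) and $\varphi(u_\varepsilon)\le R$, this gives (6), so Lemma 6 applies. By weak lower semicontinuity and (9), $\psi(u')$ and $\psi^*(\xi)$ are integrable, and

$$H(t)=\varphi(u(t))+\int_0^t\big(\psi(u')+\psi^*(\xi)-\langle w,u'\rangle\big)$$

satisfies $H(T)\le H(0)$.

We claim that $H$ is nondecreasing. For a.e. $r$ and all $t>r$, the inclusion $w-\xi\in\partial\varphi(u)$ and the Fenchel inequality give

$$\varphi(u(r))\le\varphi(u(t))-\langle w(r),u(t)-u(r)\rangle+(t-r)\psi^*(\xi(r))+\int_r^t\psi(u').\tag{14}$$

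Put $t=r+h$, divide by $h$, and integrate in $r$ between two Lebesgue points $s_1<s_2$ of $\varphi(u)$ in $(0,T)$. Letting $h\to0$ gives $H(s_1)\le H(s_2)$. By lower semicontinuity, $H(s)\le H(r)$ for every $s$ and a.e. $r>s$.

Given $t>s$, integrability of $\psi^*(\xi)$ lets us choose such points $r\uparrow t$ at which (14) holds and $(t-r)\psi^*(\xi(r))\to0$. Then (14) gives $\limsup H(r)\le H(t)$. This proves the claim.

Thus $H$ is constant, and $\varphi(u)$ is absolutely continuous. By (C), $\psi(u')+\psi^*(\xi)=\langle\xi,u'\rangle$ a.e. So $\xi\in\partial\psi(u')$, and $u$ solves (P) with equality in (1).

**Step 2: the dissipation does not concentrate.** Since $H(T)=H(0)$, the left side of (13) converges to the same expression for $(u,\xi)$. Split both of its integrals at $t$. Each of the five resulting terms has lower limit at least its counterpart for $(u,\xi)$, so each converges. Thus

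$$\varphi(u_\varepsilon(T))\to\varphi(u(T)),\qquad\int_0^t\psi(u_\varepsilon')\to\int_0^t\psi(u'),\qquad\int_0^t\psi^*(\xi_\varepsilon)\to\int_0^t\psi^*(\xi).$$

After adding $t\psi(0)$, the last two functions of $t$ are monotone and have continuous limits. Their convergence is therefore uniform. Consequently, the integrals of $\psi(u_\varepsilon')$ and $\psi^*(\xi_\varepsilon)$ over intervals of length at most $2\varepsilon$ tend to zero uniformly. Using (9), we also get

$$Q_\varepsilon(t):=\int_0^t\langle w_\varepsilon-\xi_\varepsilon,u_\varepsilon'\rangle\to\varphi(u(t))-\varphi(u_0)\quad\text{uniformly}.$$

**Step 3: the energy.** For $0\le s\le T-\varepsilon$, use (11) with $\zeta=1$ on $[0,s]$, $\zeta=0$ on $[s+\varepsilon,T]$, and $\zeta$ affine in between. Uniformly in $s$,

$$\frac1\varepsilon\int_s^{s+\varepsilon}\varphi(u_\varepsilon)\le\varphi(u_0)+\varepsilon\psi(0)+\int_s^{s+\varepsilon}\psi^*(\xi_\varepsilon)+\frac1\varepsilon\int_s^{s+\varepsilon}Q_\varepsilon=\varphi(u(s))+o(1).$$

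Hence for every $t\in[0,T]$ there are $a\in[t-\varepsilon,t]$ and $b\in[t,t+\varepsilon]$ at which $\varphi(u_\varepsilon)\le\varphi(u(t))+o(1)$. Here we take $a=0$ if $t<\varepsilon$, and $b=T$ if $t>T-\varepsilon$. Lemma 9 and Step 2 give

$$\varphi(u_\varepsilon(t))\le\varphi(u(t))+o(1)\quad\text{uniformly in }t.$$

Conversely, if $t_\varepsilon\to t$, then $\liminf\varphi(u_\varepsilon(t_\varepsilon))\ge\varphi(u(t))=\lim\varphi(u(t_\varepsilon))$. This gives the opposite uniform bound. ∎

## 6. Proofs of the main results

We now drop (B).

**Positivity of $T^*$.** For any solution of (P), inequality (1) gives

$$N(u(t))\le N(u(s))+\int_s^t\big(|u'|+\langle w-\xi,u'\rangle\big)\tag{15}$$

for the same $s,t$ as in (1). Let $M(t)$ be the right side for $s=0$. At a.e. time $t\le1$ with $M(t)\le N(u_0)+1$, hypotheses (H2), (H3) and (D2) give $M'(t)\le C$, with $C\ge1$ independent of the solution. So $N(u(t))\le N(u_0)+1$ for $t\le1/C$, and $T^*>0$.

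**Truncation.** Fix $T<T^*$. Let $R_0\ge N(u_0)$ bound $N$ along all solutions on intervals $[0,S]\subset[0,T]$, and put $R=R_0+1$. Let $\pi$ be the radial retraction of $V$ onto the ball of radius $R$. Define

$$\hat A(t,u)=A(t,\pi u),\qquad\hat\varphi=\varphi\ \text{ on }K_R,\qquad\hat\varphi=\infty\ \text{ elsewhere}.$$

The data $(\hat A,\hat\varphi,\chi,f)$ satisfy (H1)–(H3), (D1)–(D3) and (B). If $N(x)<R$, then $\partial\hat\varphi(x)=\partial\varphi(x)$. This follows from convexity, because $x+\theta(z-x)\in K_R$ for every $z\in D$ and small $\theta>0$.

*Every solution of the truncated problem (P) on $[0,T]$ solves the original one and satisfies $N(u)\le R_0$.*

To see this, choose $\tau>0$ such that the integral in (15) is at most $1/2$ when $t-s\le2\tau$. Suppose $N(u)\le R_0$ on $[0,S]$, which is true for $S=0$. Apply (15) with an allowed $s\in[(S-\tau)_+,S]$. It gives $N(u)<R$ on $[0,\min\{S+\tau,T\}]$. So $u$ solves the original problem on that interval, and hence $N(u)\le R_0$ there. Finitely many steps reach $T$.

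**Proof of Theorem 2(a).** Propositions 5 and 7 give a solution of the truncated problem, and hence of (P). ∎

**Proof of Theorem 1.** For each $\varepsilon$, Proposition 5 gives a variational solution for the truncated data. Lemma 8 and Proposition 10 apply to these solutions. Every limit given by Proposition 10 solves (P) and satisfies $N(u)\le R_0$. Since $N(u_\varepsilon)$ converges uniformly along those subsequences, there is $\varepsilon_0>0$ with

$$\sup_tN(u_\varepsilon(t))\le R-\tfrac12\qquad\text{for all }\varepsilon<\varepsilon_0.$$

Let $(\zeta,z)$ be a test pair for $\varphi$. Since $u_\varepsilon$ is Lipschitz, $(\zeta,u_\varepsilon+\theta(z-u_\varepsilon))$ is a test pair for $\hat\varphi$ when $\theta>0$ is small. Insert it in (2), use convexity, and divide by $\theta$. This gives (2) for $(\zeta,z)$ and the original data. Minimality follows from the first paragraph of the proof of Lemma 8. ∎

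**Proof of Theorem 2(b).** Keep $\varphi$ and replace $A$ by $\hat A$. Multiply $f$ by a continuous function of $|u|$ that equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. Then (B) holds. Since $\chi=0$, Propositions 5 and 7 give variational solutions with the stated convergence.

Each limit solves the original problem as long as $|u|\le R$. By continuity of $u$ and the choice of $R_0$, it satisfies $|u|\le R_0$ on $[0,T]$. Uniform convergence along subsequences gives $|u_\varepsilon|\le R$ for all small $\varepsilon$. So the modifications are inactive. ∎

**Proof of Corollary 3.** The space $V$ is separable because $X$ embeds densely and compactly. Hence $V^*$ is separable. It is dense in $X^*$, so $X$ is separable too. Hypotheses (H1)–(H3) and (Ψ) follow directly from (AM).

Every solution of (P) stays in some $K_R$, so (5) applies to it. Together with (1), (AM) and Young's inequality, this gives, for $t\le T$,

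$$(1-\kappa)\varphi(u(t))+c\int_0^t|u'|^p\le C_T\Big(1+|u(t)|^p+\int_0^t|u|^p\Big).$$

Also $|u(t)|^p\le|u_0|^p+\delta\int_0^t|u'|^p+C_\delta\int_0^t|u|^p$ for every $\delta>0$. For small $\delta$, Gronwall's lemma bounds $N(u)$ independently of the solution. Thus $T^*=\infty$.

Theorem 1(a), (13) and (AM) bound $u_\varepsilon$ in $W^{1,p}(0,T;V)\cap L^\infty(0,T;X)$. This gives the weak convergences of [AM]. For the limit, (AM) shows that $\xi$, $g$ and $w-\xi$ lie in $L^{p'}(0,T;V^*)$.

It remains to prove the pointwise equation. Fix $\varepsilon$ and drop the index. For $h\in C^1([0,T];X)$ with $h(0)=0$, the test pair $(1,u+h)$ gives

$$-\int_0^T\big(\varepsilon\langle\xi,h'\rangle+\langle\xi-w,h\rangle\big)\le\int_0^T\big(\varphi(u+h)-\varphi(u)\big).$$

By (AM), $\varphi$ is Lipschitz on bounded subsets of $X$. By scaling $h$, the left side is therefore continuous for the norm of $L^1(0,T;X)$. So it equals $\int\langle\eta,h\rangle$ for some $\eta\in L^\infty(0,T;X^*)$. This says that

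$$-\varepsilon\xi'+\xi+\eta=w\quad\text{in }X^*,\qquad\xi(T)=0.$$

The inequality $\int\langle\eta,h\rangle\le\int(\varphi(u+h)-\varphi(u))$ extends to all $h\in L^\infty(0,T;X)$ by bounded a.e. approximation. Take $h=\mathbf 1_Z(z-u)$, with $Z$ measurable and $z$ in a countable dense subset of $X$. This gives $\eta\in\partial_X\varphi(u)$ a.e. ∎

## 7. Examples

Let $\Omega$ be a bounded smooth Euclidean domain. None of the following examples is covered by the theorem of [AM].

**Dry friction, an obstacle and a gradient term.** Let $1<p,m,r<\infty$, and suppose $W_0^{1,m}(\Omega)$ embeds compactly in $V=L^p(\Omega)$ and continuously in $L^r(\Omega)$. Take $\chi=0$ and

$$\psi(v)=\int_\Omega\Big(\frac{|v|^p}{p}+|v|\Big),\qquad\varphi(u)=\frac1m\int_\Omega|\nabla u|^m\quad\text{on }D=\{u\in W_0^{1,m}(\Omega):u\ge0\}.$$

Let $f(u)=F(u,\nabla u)$, with $F$ continuous and $|F(s,y)|^{p'}\le C(1+|s|^r+|y|^m)$. By uniform convexity, $d$-convergence is strong convergence in $W_0^{1,m}$, so (H3) holds. Theorem 1 gives, along subsequences, $\sup_{t\le T}\|u_\varepsilon(t)-u(t)\|_{W^{1,m}}\to0$.

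**Blow-up.** Consider $u_t-\Delta u=u^3$ in dimension three with Dirichlet conditions. Take $V=L^2(\Omega)$, $\psi=\frac12|\cdot|^2$, $\varphi=\frac12\int|\nabla u|^2$ and $\chi=\frac14\int u^4$. The functional $\int\rho\,[\varepsilon\psi(u')+\varphi(u)-\chi(u)]$ is unbounded below for every $\varepsilon$. Nevertheless, Theorem 1 gives regularized solutions that converge in $H_0^1(\Omega)$, uniformly on $[0,T]$, for every $T$ before blow-up.

**Gyroscopic dissipation.** On $V=L^2(\Omega;\mathbb R^3)$ let $A(u)v=a(u)v+b(u)\times v$, with $a,b$ bounded and continuous and $\inf a>0$. Conditions (D1) and (D2) are immediate, and (D3) follows from dominated convergence. The operator $A(u)$ has no potential unless $b(u)=0$. Theorem 2 applies.
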